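\documentclass{siamltex}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\Oi}{O(\epsilon^{\infty})}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1.} {\it #2.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{remark}{Remark}

\title{A short proof of the WKB theorem for linear recurrences
with slowly varying coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of O.~Costin and R.~Costin on the
recurrence $\sum_{j=0}^l a_j(k\e,\e)y_{k+j}=0$. If the characteristic
roots are simple and nonzero, and their moduli are piecewise ordered,
then there are smooth functions $F_1,\dots,F_l$ such that the sequences
$\exp(\e^{-1}F_m(k\e,\e))$ form a fundamental system on each piece. All
$l$ solutions come from one estimate, obtained by variation of
constants, and a count of dimensions. The proof needs no induction on
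$l$, no reduction of order, no bound on products of transfer matrices
and no fixed point argument.
\end{abstract}

{\small{\bf AMS subject classifications:} 39A06, 41A60, 34E20}

\section{Introduction}
This paper is concerned with the behavior, as $\e\to0^+$, of the
solutions of
\begin{equation}\label{rec}
(Ly)_k:=\sum_{j=0}^l a_j(k\e,\e)\,y_{k+j}=0,\qquad
k\in K:=\{k\in\mathbb Z:\ k\e\in I\},
\end{equation}
where $I$ is a compact interval and $l\ge1$ is fixed. The main theorem
of Costin and Costin \cite[Proposition 2.1]{CC} says that, when the
characteristic roots stay apart, every solution is piecewise a linear
combination of $l$ sequences $\exp(\e^{-1}F_m(k\e,\e))$ with smooth
$F_m$. This justifies the WKB expansion to all orders. Results of this
kind are used for the continuum limit of the Toda lattice \cite{DM} and
for the $q$-difference equations of quantum topology \cite{GG}. Our
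purpose is to give a simpler proof of that theorem. The two further
propositions of \cite{CC}, on coalescing roots, are not treated here.

We work in the setting of \cite{CC}. The coefficients
$a_j:I\times[0,\e_0]\to\mathbb C$ have expansions
\begin{equation}\label{exp}
a_j(x,\e)=\sum_{s=0}^t a_{j,s}(x)\e^s+O(\e^{t+1}),\qquad
a_{j,s}\in C^\infty(I),\quad t=0,1,\dots,
\end{equation}
uniformly in $x$, with $a_{j,0}(x)=a_j(x,0)$, and
\begin{equation}\label{nonsing}
a_0(x,0)\,a_l(x,0)\ne0\qquad(x\in I).
\end{equation}
The coefficients are also smooth. Beyond (\ref{exp}), we use this only
in the form
\begin{equation}\label{smooth}
\e\mapsto a_j(k\e,\e)\ \text{ is $C^\infty$ on }
\{\e\in(0,\e_0]:k\e\in I\},\ \text{ for all $j$ and $k$}
\end{equation}
(see Remark \ref{R2}). A solution of (\ref{rec}) is indexed by $K$ and
the $l$ integers that follow it. For small $\e$, (\ref{nonsing}) shows
that any $l$ consecutive values can be prescribed and determine the
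solution. The solutions therefore form a space of dimension $l$.

Two examples show the idea of the proof. Here and below, $\Oi$ means
$O(\e^N)$ for every $N$, and all estimates are uniform in $x$ and in the
lattice indices.

{\bf a.} Let $l=1$, and let $u$ be a nonvanishing sequence with
$Lu=\Oi\,u$. Write a solution as $y_k=c(k)u(k)$. At each step $c$ is
multiplied by $1+\Oi$. There are only $O(\e^{-1})$ steps, so $c$ is
constant to all orders.

{\bf b.} Let $I=[0,1]$ and $\sigma=\exp(-1/\sqrt\e\,)$, and consider
$$y_{k+2}-(3+\sigma)y_{k+1}+2(1+\sigma)y_k=0,$$
which is solved by $(1+\sigma)^k$ and $2^k$. The sequence $u=1$
satisfies the equation to all orders. However, the solution with
$y_0=y_1=1$ contains the term $-\sigma(1-\sigma)^{-1}2^k$ and ends up far
from $u$. To stay close to $u$ one must control the coefficient of $2^k$
at the right end of $I$, where $2^k/u$ is largest.

In general we expand a solution in $l$ approximate solutions and impose
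one condition on each coefficient, at the end where that coefficient
matters most. This gives $l$ linear conditions on a space of dimension
$l$. A single estimate shows that they can be met, and that the resulting
solution has the right asymptotics.

The proof in \cite{CC}, and its detailed version by Garoufalidis and
Geronimo \cite{GG}, proceed by induction on $l$. A stability lemma for
long products of companion matrices produces the dominant solution. That
solution is used to lower the order, the hypotheses and the formal
solutions are carried over to the new recurrence, and the other solutions
are recovered by an asymptotic summation. Lemma \ref{true} below replaces
all of these steps.

The ideas behind that lemma are classical. Variation of constants around
approximate solutions goes back to Birkhoff \cite{Bi}. Summing each
component from the end dictated by its growth is the device of Levinson's
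theorem \cite{Le} and of its discrete version by Benzaid and Lutz
\cite{BL}, where it is combined with successive approximations. Olver
\cite{Ol} selects nondominant solutions of recurrences by boundary value
problems, and second order discrete WKB estimates can be found in
\cite{GS,DM}. The formal construction in Lemma \ref{approx} is the
standard one, as in \cite{CC,GG}. Our contribution is the direct
argument built from these ideas, together with an explicit construction
of the smooth functions $F_m$. No result of the works just mentioned is
used.

\section{Main results}
Throughout, (\ref{exp}) and (\ref{nonsing}) are assumed, and so is
(\ref{smooth}) unless the contrary is stated.

\begin{proposition}\label{main}
Suppose that for every $x\in I$ the polynomial
$\sum_{j=0}^l a_j(x,0)\lambda^j$ has $l$ distinct roots, labelled as
smooth functions $\lambda_1(x),\dots,\lambda_l(x)$. Suppose that the
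points $x_0<\dots<x_P$ divide $I=[x_0,x_P]$ into intervals
$I_p=[x_{p-1},x_p]$ and that, for each $p$, some permutation
$(i_1,\dots,i_l)$ of $(1,\dots,l)$ satisfies
\begin{equation}\label{order}
|\lambda_{i_1}(x)|\le|\lambda_{i_2}(x)|\le\dots\le|\lambda_{i_l}(x)|
\qquad(x\in I_p).
\end{equation}
Then there are $\e'\in(0,\e_0]$ and functions $F_1,\dots,F_l$ on
$I\times[0,\e']$, $C^\infty$ in each variable, with the following
properties.

{\rm(i)} For $0<\e\le\e'$ and each $p$, the $l$ sequences
$\exp(\e^{-1}F_m(k\e,\e))$, $k\e\in I_p$, are the restrictions of a basis
of solutions of {\rm(\ref{rec})}. Thus every solution has the form
$$y_k=\sum_{m=1}^l C_m^{(p)}\exp\big(\e^{-1}F_m(k\e,\e)\big)
\qquad(k\e\in I_p),$$
with $C_m^{(p)}$ independent of $k$.

{\rm(ii)} Uniformly on $I$, $F_m(x,\e)\sim\sum_{s\ge0}\phi_{m,s}(x)\e^s$,
where $\phi_{m,s}\in C^\infty(I)$ and $\exp\phi_{m,0}'=\lambda_m$.
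\end{proposition}

\begin{remark}\rm
The $\phi_{m,s}$ are the coefficients of the formal WKB solution. The
branch of $\log\lambda_m$ and the constants of integration are arbitrary
in the proof. Hence every formal WKB solution is the asymptotic series of
a true solution on each $I_p$. Equality in (\ref{order}) is allowed
anywhere in $I_p$.
\end{remark}

The next statement is a complement about regularity in $\e$. It is not
needed for Proposition \ref{main}. Its first part gives the joint
smoothness of the $F_m$ stated in \cite[Theorem 2]{GG}.

\begin{proposition}\label{reg}
{\rm(i)} If $a_j\in C^\infty(I\times[0,\e_0])$ for all $j$, then the
$F_m$ can be taken in $C^\infty(I\times[0,\e'])$.

{\rm(ii)} If {\rm(\ref{smooth})} is dropped, Proposition {\rm\ref{main}}
remains true with ``$C^\infty$ in $x$'' in place of ``$C^\infty$ in each
variable''. Smoothness in each variable can then be impossible, even if
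the $a_j$ are $C^\infty$ on every horizontal and every vertical line.
\end{proposition}

\begin{remark}\label{R2}\rm
In \cite{CC} the coefficients are described as $C^\infty$ in $x$ and in
$\e$. Condition (\ref{smooth}) holds as soon as they are smooth functions
on $I\times(0,\e_0]$. If the phrase is read so broadly as to admit
discontinuous functions of $(x,\e)$, then Proposition \ref{reg}(ii)
gives every conclusion except smoothness in $\e$, and shows that this
exception cannot be avoided.
\end{remark}

Section 3 contains the whole proof of Proposition \ref{main}.
Proposition \ref{reg} is proved in Section 4.

\section{Proof of Proposition \ref{main}}
We construct approximate solutions (Lemma \ref{approx}), find true
solutions close to them (Lemma \ref{true}), and interpolate. The only
result we quote is Borel's lemma \cite[Theorem 1.2.6]{Ho}: if
$\phi_0,\phi_1,\ldots\in C^\infty(\mathbb R)$ are supported in a common
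compact set, then some $\Phi\in C^\infty(\mathbb R^2)$ satisfies
$\partial_\e^s\Phi(x,0)=s!\,\phi_s(x)$ for all $s$. Its one-variable case
lets us extend any function in $C^\infty(I)$ smoothly to $\mathbb R$,
with support in a fixed compact neighborhood of $I$. The functions
$\phi_{m,s}$ below are extended in this way.

\subsection{Approximate solutions}

\begin{lemma}\label{approx}
For each $m$ there is $\Phi_m\in C^\infty(\mathbb R^2)$, with Taylor
series $\sum_s\phi_{m,s}(x)\e^s$ at $\e=0$ and
$\exp\phi_{m,0}'=\lambda_m$ on $I$, such that
$u_m(k):=\exp(\e^{-1}\Phi_m(k\e,\e))$ satisfies
\begin{equation}\label{u}
\frac{u_m(k+j)}{u_m(k)}=\lambda_m(k\e)^j+O(\e),\qquad
\rho_m(k):=\frac{(Lu_m)_k}{u_m(k)}=\Oi
\end{equation}
for $k\in K$ and $0\le j\le l$.
\end{lemma}

{\it Proof.} For $\Phi\in C^\infty(\mathbb R^2)$ and $x\in I$ put
$$N[\Phi](x,\e)=\sum_{j=0}^l a_j(x,\e)
\exp\int_0^j\partial_x\Phi(x+t\e,\e)\,dt .$$
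If $u(k)=\exp(\e^{-1}\Phi(k\e,\e))$, the $j$-th exponential at $x=k\e$ is
$u(k+j)/u(k)$. So the first relation in (\ref{u}) follows from
$\exp\phi_{m,0}'=\lambda_m$, and the second follows from
$N[\Phi_m]=\Oi$.

By (\ref{exp}) and Taylor's formula, $N[\Phi]$ has a uniform expansion in
powers of $\e$ with coefficients in $C^\infty(I)$. By (\ref{nonsing}),
$\lambda_m$ does not vanish, so we can choose a smooth $\phi_{m,0}$ with
$\exp\phi_{m,0}'=\lambda_m$ on $I$. Then $N[\phi_{m,0}]=O(\e)$. If
$\Phi(x,0)=\phi_{m,0}(x)$ and $s\ge1$, then for smooth $\psi=\psi(x)$,
$$N[\Phi+\e^s\psi]=N[\Phi]+\e^sq\,\psi'+O(\e^{s+1}),\qquad
q(x)=\sum_{j=0}^l j\,a_j(x,0)\lambda_m(x)^j .$$
The function $q$ has no zeros, because $\lambda_m$ is a simple nonzero
root. Hence if $N[\Phi]=\e^sh(x)+O(\e^{s+1})$, adding $\e^s\phi_{m,s}$
with $\phi_{m,s}'=-h/q$ leaves an error $O(\e^{s+1})$. This defines all
the $\phi_{m,s}$. Let $\Phi_m$ be given by Borel's lemma. The
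$x$-derivative of $\Phi_m-\sum_{t\le s}\phi_{m,t}\e^t$ is $O(\e^{s+1})$
near $I$, so $N[\Phi_m]=O(\e^{s+1})$ for every $s$. \eop

\subsection{True solutions}
Fix a $C^\infty$ function $\chi\ge0$, supported in $[-\frac23,\frac23]$,
with $\sum_{k\in\mathbb Z}\chi(t-k)=1$ for all $t$. For a sequence $c$
write
$$c^\sharp(x)=\sum_k\chi(x/\e-k)\,c(k).$$
This is a convex combination of the values $c(k)$ with
$|k\e-x|\le\frac23\e$, and it equals $c(k)$ when $|k\e-x|\le\frac13\e$.
It stands in for the value of $c$ at the lattice point nearest to $x$,
which would jump as $\e$ varies. Let
$K_p=\{k\in K:\operatorname{dist}(k\e,I_p)\le\e\}$.

\begin{lemma}\label{true}
Fix $m$ and $p$. For all small $\e$ there is a solution $y=y^{m,p}$ of
{\rm(\ref{rec})} such that
\begin{equation}\label{asy}
y_k=u_m(k)\big(1+\Oi\big)\qquad(k\in K_p).
\end{equation}
Each $y_k$ is a $C^\infty$ function of $\e>0$ as long as $k\e\in I$.
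\end{lemma}

{\it Proof.} Put $v_n=u_n/u_m$, so that $v_m=1$.

\step{1}{Variation of constants}
Consider the two $l\times l$ matrices $\big(u_n(k+j)/u_n(k)\big)_{j,n}$
with rows $0\le j\le l-1$ and $1\le j\le l$, and call the second $W(k)$.
By (\ref{u}) they are within $O(\e)$ of Vandermonde matrices in the
distinct nonzero numbers $\lambda_n(k\e)$. Since $I$ is compact, their
inverses are uniformly bounded for small $\e$. Given any solution $y$ and
$k\in K$, we can therefore define $c_1(k),\dots,c_l(k)$ by
\begin{equation}\label{c}
y_{k+j}=\sum_{n=1}^l c_n(k)\,u_n(k+j),\qquad 0\le j\le l-1 .
\end{equation}
Applying the $k$-th equation of (\ref{rec}) to $y-\sum_nc_n(k)u_n$, we get
$$y_{k+l}=\sum_n c_n(k)\,u_n(k+l)
-\frac1{a_l(k\e,\e)}\sum_\nu\rho_\nu(k)\,c_\nu(k)\,u_\nu(k).$$
If $k+1\in K$, then (\ref{c}) at $k+1$ gives a second expression for each
of $y_{k+1},\dots,y_{k+l}$. Subtract, invert $W(k)$ and divide by
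$u_m(k)$. With $z_n=c_nv_n$, the result is
\begin{equation}\label{diff}
\big(c_n(k+1)-c_n(k)\big)v_n(k)=\sum_\nu e_{n\nu}(k)\,z_\nu(k),
\end{equation}
where $e_{n\nu}=-(W^{-1})_{nl}\,\rho_\nu/a_l=\Oi$ does not depend on $y$.

\step{2}{The estimate}
We have $\log|v_n(k)|=\e^{-1}g_n(k\e)+O(1)$, where
$g_n=\operatorname{Re}(\phi_{n,0}-\phi_{m,0})$. Since
$g_n'=\log|\lambda_n/\lambda_m|$, condition (\ref{order}) makes $g_n$
monotone on $I_p$. Choose an end of $I_p$ at which $g_n$ is largest, let
$\xi_n$ be the point of $I_p$ at distance $\e$ from that end, and put
$$B_n(y)=c_n^\sharp(\xi_n),\qquad
M(y)=\max_n\,\max_{k\in K_p}|z_n(k)| .$$
Let $|k'\e-\xi_n|<\e$ and $k\in K_p$, and let $i$ lie between $k'$ and
$k$, ends included. On the way from $i\e$ to $k\e$ we move inside $I_p$
and away from the chosen end, except over a length $O(\e)$. Hence
$g_n(k\e)\le g_n(i\e)+O(\e)$, that is,
\begin{equation}\label{mono}
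|v_n(k)|\le\mathrm{const}\,|v_n(i)| .
\end{equation}
Now write $c_n(k)-c_n(k')$ as a sum of $O(\e^{-1})$ increments. By
(\ref{diff}) and (\ref{mono}),
$|c_n(k)-c_n(k')|\,|v_n(k)|\le\eta M(y)$, where $\eta=\Oi$ does not
depend on $y$. Averaging over $k'$ gives
\begin{equation}\label{key}
|z_n(k)-B_n(y)\,v_n(k)|\le\eta\,M(y)\qquad(k\in K_p,\ 1\le n\le l).
\end{equation}

\step{3}{Counting dimensions}
Take $\e$ so small that $\eta\le\frac12$. If $B_n(y)=0$ for all $n\ne m$,
then (\ref{key}) and $v_m=1$ give $M(y)\le|B_m(y)|+\frac12M(y)$, so
$$M(y)\le2|B_m(y)| .$$
In particular, if all the $B_n(y)$ vanish, then all the $c_n$ vanish on
$K_p$, and $y=0$ by (\ref{c}). The linear map $(B_1,\dots,B_l)$ from the
$l$-dimensional space of solutions to $\mathbb C^l$ is thus injective,
and hence bijective. Let $y$ be the solution with $B_n(y)=\delta_{nm}$.
Then $M(y)\le2$, so $|z_n(k)-\delta_{nm}|\le2\eta$ by (\ref{key}). Since
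$y_k/u_m(k)=\sum_nz_n(k)$, this proves (\ref{asy}).

To see the smoothness near a given $\e>0$, fix $k_0$ with $k_0\e$
interior to $I$, and use $y_{k_0},\dots,y_{k_0+l-1}$ as coordinates on
the solutions. By (\ref{smooth}), the $y_k$, $c_n(k)$ and $B_n(y)$ are
linear forms in these coordinates with coefficients smooth in $\e$.
Cramer's rule for the system $B_n(y)=\delta_{nm}$ finishes the proof.
\eop

For each $p$ the solutions $y^{1,p},\dots,y^{l,p}$ form a basis. Indeed,
if $k,\dots,k+l-1\in K_p$, then by (\ref{asy}) the matrix
$\big(y^{m,p}_{k+j}/u_m(k)\big)_{j,m}$ differs by $\Oi$ from the first
matrix of Step 1, and so is invertible.

\subsection{Interpolation}
It remains to write these solutions in the required form. Fix $m$, and
use the principal logarithm to define
$$r^p_k(\e)=\log\big(y^{m,p}_k/u_m(k)\big)=\Oi\qquad(k\in K_p)$$
for $\e\le\e_1$, where $\e_1$ is small. We may add to $r^p$ any smooth
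$\Oi$ function of $\e$ alone, since this only multiplies $y^{m,p}$ by a
constant. Doing so for $r^2,\dots,r^P$ in turn, we arrange that
$$(r^p)^\sharp(x_p)=(r^{p+1})^\sharp(x_p)\qquad(1\le p<P).$$
Then $r^p_k=r^{p+1}_k$ whenever $|k\e-x_p|\le\frac13\e$. Therefore
$$r_k(\e):=r^p_k(\e)\qquad(k\e\in I_p)$$
is well defined, smooth in $\e$ and $\Oi$, as long as $k\e\in I$. If
$0\in I$, we also subtract $r_0(\e)$ from every $r^p$, so that $r_0=0$.

Let $\e'=\e_1/2$. For $x\in I$ put $F_m(x,0)=\Phi_m(x,0)$ and
\begin{equation}\label{F}
F_m(x,\e)=\Phi_m(x,\e)+\e\sum_{k\ne0}\chi(x/\e-k)\,r_k(x/k)
\qquad(0<\e\le\e').
\end{equation}
Only the terms with $|x/\e-k|\le\frac23$ are present, and there are at
most two of them. For these, $\frac13\e\le x/k\le\frac53\e$ and
$k\cdot(x/k)\in I$, so $r_k(x/k)$ is defined and is $\Oi$. Thus $F_m$ is
smooth on $I\times(0,\e']$ and $F_m-\Phi_m=\Oi$, which gives (ii).

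The factor $r_k(x/k)$ does not depend on $\e$, and
$\partial_\e^s\chi(x/\e-k)=O(\e^{-2s})$. So every $\e$-derivative of
$F_m-\Phi_m$ is $\Oi$, and $F_m$ is $C^\infty$ in each variable on all of
$I\times[0,\e']$.

Finally, at $x=k\e\in I_p$ formula (\ref{F}) reads
$\exp(\e^{-1}F_m(k\e,\e))=u_m(k)\exp r_k(\e)$. This is $y^{m,p}_k$ times
a nonzero factor independent of $k$, which gives (i). Proposition
\ref{main} is proved. \eop

\section{Proof of Proposition \ref{reg}}
\mbox{}

{\bf A. Jointly smooth coefficients.}
We show that the functions (\ref{F}) are jointly smooth. Call a family of
functions of $\e$ {\it flat} if its derivatives of each order $s\ge0$ are
$\Oi$, and {\it tame} if they are $O(\e^{-N_s})$ for some $N_s$,
uniformly in the indices. The product of a flat and a tame family is
flat. It suffices to show that the $r_k$ are flat, since then every
partial derivative of the sum in (\ref{F}) is $\Oi$. By continuity we may
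ignore the isolated values of $\e$ at which some $K_p$ changes.

The function $N[\Phi_n]$ is now smooth on $I\times[0,\e_0]$ and is $\Oi$.
By Taylor's formula all its partial derivatives are $\Oi$. As
$k=O(\e^{-1})$, the $\rho_n(k)=N[\Phi_n](k\e,\e)$ are flat, while
$W(k)^{-1}$ and $1/a_l(k\e,\e)$ are tame. So the $e_{n\nu}(k)$ are flat.

For the solution of Lemma \ref{true}, the summation in Step 2 is the
identity
$$z_n(k)=\delta_{nm}+\sum_{i\in K_p}\sum_\nu
G_n(k,i)\,\frac{v_n(k)}{v_n(i)}\,e_{n\nu}(i)\,z_\nu(i)
\qquad(k\in K_p),$$
where
$$G_n(k,i)=\sum_{k'}\chi(\xi_n/\e-k')
\big({\bf 1}_{i<k}-{\bf 1}_{i<k'}\big).$$
Write it as $z=z^0+Tz$, with $z^0_n(k)=\delta_{nm}$. The factor $G_n$ is
tame. On its support, $v_n(k)/v_n(i)$ is bounded by (\ref{mono}) and is
the exponential of a tame function, so it is tame there. Hence $T$ is a
matrix of size $O(\e^{-1})$ with flat entries, and
$z-z^0=(1-T)^{-1}Tz^0$ is flat. It follows that
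$r^p_k=\log\sum_nz_n(k)$ is flat. The constants added in Section 3.3 are
combinations of these with tame coefficients, so the $r_k$ are flat. This
proves (i).

\medskip
{\bf B. Coefficients that do not satisfy (\ref{smooth}).}
Condition (\ref{smooth}) served only to make the $r_k$ smooth in $\e$.
Without it, replace the sum in (\ref{F}) by
$\sum_{k\in K}\chi(x/\e-k)\,r_k(\e)$. This sum is smooth in $x$, is
$\Oi$, and has the same values at the lattice points. The first assertion
of (ii) follows.

For the second, let $h(s,t)=st/(s^2+t^2)$, with $h(0,0)=0$. Let
$0\le\theta_n\le1$ be a smooth function equal to $1$ near $(1,1/n)$ and
supported in the disc of radius $1/(4n^2)$ about that point. These discs
are disjoint. On $I=I_1=[0,2]$ consider
$$y_{k+1}=e^{f(k\e,\e)}y_k,\qquad
f(x,\e)=\sum_{n\ge2}e^{-n}\theta_n(x,\e)\,h(x-1,\e-1/n).$$
Here $f=\Oi$, so (\ref{exp}) and (\ref{nonsing}) hold. The function $f$
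vanishes on the line $x=1$, and every other vertical or horizontal line
meets only finitely many discs. So $f$ is smooth on all these lines.

Suppose that $F_1$ satisfies Proposition \ref{main}(i) and is $C^\infty$
in each variable. The sets
$$\{x\in I:\ F_1(x,\cdot)\text{ is Lipschitz with constant }N\},
\qquad N=1,2,\dots,$$
are closed and cover $I$. By Baire's theorem, one of them contains open
intervals $U\subset(0,1)$ and $V\subset(1,2)$. Then $F_1$ is jointly
continuous on $(U\cup V)\times[0,\e']$. For large $n$ choose integers
$k_1,k_2$ with $k_1/n\in U$ and $k_2/n\in V$. The quantity
$$\sum_{k_1\le k<k_2}f(k\e,\e)
=\e^{-1}\operatorname{Re}\big(F_1(k_2\e,\e)-F_1(k_1\e,\e)\big)$$
is continuous at $\e=1/n$, and so is each term with $k\ne n$. But the
term with $k=n$ equals $0$ at $\e=1/n$ and $e^{-n}n/(n^2+1)$ at all other
nearby $\e$. This contradiction completes the proof. \eop

\end{document}
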